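\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{procedure}{Procedure}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{hypothesis}{Hypothesis}[section]

\title{Randomization Inference under Market Clearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marketplace experiments are subject to interference because the market has to clear: a buyer who is served may displace another. Existing inference typically excludes this through a local interference assumption or works in a smooth large-market limit. We give a design-based theory for finite assignment markets, stable matching markets and auctions with unit-demand buyers, allowing arbitrary fixed preferences and any number of sellers. The target is the direct effect in the realized market. For treatments such as coupons and outcomes such as purchase, we prove that Hoeffding's inequality and Neyman's variance bound hold in finite samples with the same constants as without interference. The textbook confidence interval and the studentized permutation test are asymptotically valid, uniformly over such markets. Neyman's bound is attained, and its standard sharpening is invalid. For treatments that change preferences arbitrarily, an explicit variance correction gives valid inference on a slightly smoothed effect. Finally, two-way clustered inference for spillover and total effects remains valid under two standard pricing rules that violate local interference.
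\end{abstract}

\section{Introduction}

Buyers on a platform compete for limited supply. When an experiment hands one of them a coupon, prices adjust, a chain of other buyers switch sellers, and someone at the end of the chain may go without. Who that is depends on the assignments of everyone else. Interference of this kind has no fixed neighborhoods, and it is not small for the buyer it hits.

Two approaches to inference are common. The design-based literature on two-sided experiments assumes \emph{local interference}, so that the outcome of a buyer--seller pair is determined by the assignments of its two members \citep{Bajari,Masoero,LST,Tian}. This excludes the competition just described, and \citet{LST} name market-clearing mechanisms as an open direction. The equilibrium literature keeps the competition but passes to a large-market limit \citep{JLLW,Bright,MKW,Munro}. In \citet{MKW}, participants are sampled independently, the number of goods is fixed, and expected demand is smooth with a unique clearing price. Their confidence intervals require estimates of price elasticities, even for the direct effect.

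We show that in the basic models of two-sided markets the conventional analysis is already correct, provided it is read as a statement about the direct effect in the market that was realized. Preferences are fixed, arbitrary and unknown. The number of sellers is unrestricted, and prices need not converge. The main results concern treatments that strengthen or weaken a buyer without reordering her choices, and outcomes that depend on other buyers through whether she is served.

The reason is a hidden sequential structure. If the treatment moves all buyers in the same direction, the assignments can be revealed in an adaptive order in which each buyer's treated outcome is known before her own coin is tossed. Another order does the same for control outcomes. Each arm is therefore a sequentially randomized experiment, although the market clears simultaneously. A fixed-point argument extends the resulting exponential inequality to treatments with mixed directions (Theorem~\ref{thm:finite}). We combine it with a normal approximation that needs only first differences (Theorem~\ref{thm:clt}). This shows that Neyman's interval and the studentized permutation test are valid without any correction (Theorem~\ref{thm:neyman}).

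Two further results go beyond this setting. Theorem~\ref{thm:general} lets the treatment change preferences in any way, at the price of an explicit addition to the variance. Theorem~\ref{thm:twoway} treats pair-level outcomes in two-sided experiments and replaces local interference by a condition that holds under seller-level auctions and under logit market clearing.

Our estimand is the assignment-conditional effect of \citet{SAH}, evaluated at the realized assignment. They study its expectation under unknown interference and show that conventional variance estimators can fail. For finite markets, \citet{JLMW} show that the usual variance estimator is unbiased in A/A experiments, and \citet{JM} use bounded displacement to bound the order of the variance in first-come, first-served markets. Studentized permutation tests for weak nulls follow \citet{WuDing} and \citet{LST}. On the technical side, our adaptive order generalizes the sampling argument of \citet{KKT} for spanning trees, and a link between unique fixed points and normalized probabilities appears in \citet{BW}. The normal approximation uses the discrete Malliavin--Stein method \citep{NPR}. The related bounds of \citet{LMS} on Poisson space involve differences up to third order.

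Section~\ref{sec:setup} sets out the model, Section~\ref{sec:main} the two main tools, and Section~\ref{sec:weak} the tests and intervals. Section~\ref{sec:conclusion} discusses limitations. The appendices contain the details of the examples and all proofs.

\section{Setup and Notation}\label{sec:setup}

There are $I$ buyers and $J$ sellers. The only randomness comes from the design.

\begin{definition}[Two-Sided Bernoulli Design]
All participants are assigned independently. Each buyer is treated with probability $p\in(0,1)$, and each seller with a fixed probability in $(0,1)$.
\end{definition}

Until Section~\ref{sec:twoway} we condition on the sellers' assignments and absorb them into the description of the market. Thus $W\in\{0,1\}^I$ is the buyers' assignment, and one-sided experiments are included. Write $q=1-p$, $\pi_1=p$, $\pi_0=q$, and
\[
\xi_i^a=\one\{W_i=a\}/\pi_a-1,\qquad a\in\{0,1\}.
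\]
For a function $G$ of the assignment, $\Delta_lG(w)$ is its value with $w_l$ set to $1$ minus its value with $w_l$ set to $0$. Constants $C$ depend only on quantities that are held fixed, such as $p$, and never on preferences or market size.

Buyer $i$ has potential outcomes $Y_i(w)\in[0,1]$, and we observe $Y_i=Y_i(W)$. Let $Y_i^a(w)$ be her outcome when her own assignment is set to $a$ and all others stay at $w$.

\begin{definition}[Realized Direct Effect]
Let $\mu_a(w)=I^{-1}\sum_iY_i^a(w)$ and $\tau(w)=\mu_1(w)-\mu_0(w)$. The realized direct effect is $\tau(W)$.
\end{definition}

This is the average effect of a buyer's own treatment against the competitors she actually faced. Without interference it is the sample average treatment effect. We also write
\[
\bar\mu_a=\E\mu_a(W),\qquad S_a^2=\frac1I\sum_i\E\{Y_i^a(W)-\bar\mu_a\}^2 .
\]

The market takes a set of buyers, each with her treatment, and decides who is served. Let $A(w)\in\{0,1\}^I$ record who is served when all buyers are present, and define $A_i^a$ in the same way as $Y_i^a$. Our first condition restricts only the market rule.

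\begin{assumption}[Single displacement]\label{ass:entry}
When one buyer joins any set of other buyers, none of the others gains service. If she is served, at most one of them loses it. If she is not served, none does.
\end{assumption}

The second describes treatments that only change how strongly a buyer competes. Let $e_l$ be the $l$th unit vector.

\begin{assumption}[Shift treatment]\label{ass:shift}
There are signs $\gamma_l\in\{-1,1\}$ such that, for all $l$ and $w$,
\[
\gamma_l\,\Delta_lA(w)\in\{0,\,e_l\}\cup\{e_l-e_i:i\ne l\}.
\]
Outcomes have the form $Y_i(w)=y_i(w_i,A_i(w))$. Either all $\gamma_l$ are equal, or $y_i(a,1)\ge y_i(a,0)$ for all $i$ and $a$.
\end{assumption}

The analyst need not know the signs or the functions $y_i$. The purchase indicator $Y_i=A_i$ always satisfies the conditions on outcomes. The following examples are verified in Appendix~\ref{app:markets}.

\begin{example}[Assignment markets and auctions]\label{ex:assignment}
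Buyer $i$ wants one unit and has net value $v_{ij}(w_i)$ for seller $j$, who has a fixed capacity. Market-clearing prices support the allocation that maximizes total value \citep{SS}. Suppose there are no ties, so that the served set is always unique. Then Assumption~\ref{ass:entry} holds. The condition on $A$ in Assumption~\ref{ass:shift} holds if $v_{ij}(1)=v_{ij}(0)+\theta_i$, where the coupon or fee $\theta_i\in\mathbb R$ may vary freely across buyers. A multi-unit auction is the case $J=1$.
\end{example}

\begin{example}[Stable matching]\label{ex:stable}
Buyers have strict preference lists, sellers have capacities and strict priorities, and the platform selects a stable matching. Then Assumption~\ref{ass:entry} holds. The condition on $A$ in Assumption~\ref{ass:shift} holds if treatment extends or truncates a buyer's list, for instance by changing her outside option or whether she takes part. First-come, first-served booking is the case of a common priority order.
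\end{example}

We consider a sharp and a weak null hypothesis.

\begin{hypothesis}[Sharp null]\label{hyp:sharp}
No $Y_i(w)$ depends on $w$.
\end{hypothesis}

\begin{hypothesis}[Weak null]\label{hyp:weak}
The realized direct effect is zero: $\tau(W)=0$.
\end{hypothesis}

The weak null is an event, and a type I error is a rejection when this event occurs.

\section{Main Method}\label{sec:main}

\subsection{Finite-sample inference}

The starting point is a deterministic property of these markets.

\begin{lemma}\label{lem:order}
Suppose Assumption~\ref{ass:shift} holds. Fix $a\in\{0,1\}$, a nonempty set $\cD$ of buyers who share the same sign, and the assignments outside $\cD$. Then for some $i\in\cD$, the value $A_i^a$ does not depend on the assignments in $\cD$.
\end{lemma}

When all signs agree, take $\cD$ to be the buyers whose assignments are still hidden, reveal the assignment of the buyer given by the lemma, and repeat. Each $Y_i^a(W)$ is then known before $W_i$ is revealed, so $\sum_i\xi_i^aY_i^a(W)$ is a sum of martingale differences. The order depends on the unknown preferences, but inference does not require knowing it. With mixed signs the martingale may be lost, yet its main consequences remain.

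\begin{theorem}\label{thm:finite}
Suppose Assumption~\ref{ass:shift} holds. Fix $a\in\{0,1\}$ and constants $c_1,\dots,c_I$. Put $Z_i=Y_i^a(W)-c_i$ and $\Lambda_a(t)=\log\E\exp(t\xi_1^a)$. Then, for every $I$ and every real $\lambda$,
\begin{equation}\label{eq:exp}
\E\exp\Big[\sum_i\big\{\lambda\xi_i^aZ_i-\Lambda_a(\lambda Z_i)\big\}\Big]\le1 .
\end{equation}
Consequently,
\begin{equation}\label{eq:armvar}
\E\Big(\sum_i\xi_i^aZ_i\Big)^2\le\frac{1-\pi_a}{\pi_a}\sum_i\E Z_i^2 ,
\end{equation}
and the Horvitz--Thompson estimator $\tilde\tau=I^{-1}\sum_i\{W_i/p-(1-W_i)/q\}(Y_i-\tfrac12)$ satisfies
\begin{equation}\label{eq:hoeffding}
P\{|\tilde\tau-\tau(W)|\ge t\}\le2\exp(-8Ip^2q^2t^2),\qquad t>0.
\end{equation}
\end{theorem}

Without interference, \eqref{eq:exp} and \eqref{eq:armvar} are equalities and \eqref{eq:hoeffding} is exactly Hoeffding's inequality. Market clearing therefore costs nothing in these bounds. In particular, $\tilde\tau\pm\{\log(2/\alpha)/(8Ip^2q^2)\}^{1/2}$ covers $\tau(W)$ with probability at least $1-\alpha$ in a market of any size.

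\subsection{Normal approximation}

The two arms are martingales in different orders, so the martingale central limit theorem does not give the law of their difference. We use the following general result. Here $d_W$ is the Wasserstein distance.

\begin{theorem}\label{thm:clt}
Let $W_1,\dots,W_n$ be independent Bernoulli variables with means $p_l=1-q_l\in[c,1-c]$, where $c>0$. Put $x_l=(W_l-p_l)/\sqrt{p_lq_l}$ and $D_l=\sqrt{p_lq_l}\,\Delta_l$. Let $f_l:\{0,1\}^n\to[-1,1]$ not depend on $w_l$, and define
\[
F=\sum_lx_lf_l(W),\qquad k(w)=1+\max_l\sum_m|\Delta_lf_m(w)|,\qquad K=\{\E k(W)^4\}^{1/4}.
\]
Then $\E F=0$ and
\begin{equation}\label{eq:var}
\sigma^2:=\E F^2=\sum_l\E f_l^2+\sum_{l\ne m}\E[D_lf_m\,D_mf_l].
\end{equation}
If $\sigma>0$, then for a constant $C$ depending only on $c$,
\begin{equation}\label{eq:be}
d_W\big(F/\sigma,N(0,1)\big)\le CK^2\Big(\frac{\sqrt n}{\sigma^2}+\frac n{\sigma^3}\Big).
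\end{equation}
\end{theorem}

The theorem limits only the total influence that one assignment exerts. A unit may be influenced by everyone, and the pattern may change with the assignment.

There is one obstacle to applying it. A buyer displaces at most one actual competitor, but $k$ also counts the buyers she would have displaced had their own assignments been different. That number can be of order $I$. The next lemma shows that it is rarely large.

\begin{lemma}\label{lem:tail}
Under Assumption~\ref{ass:shift}, for $I\ge2$ and $a\in\{0,1\}$,
\[
\E\Big(\max_l\sum_{i\ne l}|\Delta_lA_i^a(W)|\Big)^4\le C(\log I)^4 .
\]
\end{lemma}

\section{Randomization Tests for Weak Null Hypotheses}\label{sec:weak}

\subsection{Neyman studentization under shift treatments}

Let $I_a$, $\hat Y_a$ and $s_a^2$ be the size, sample mean and sample variance of arm $a$. Put
\[
\hat\tau=\hat Y_1-\hat Y_0,\qquad \hat V=\frac{s_1^2}{I_1}+\frac{s_0^2}{I_0}.
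\]
Fix $\alpha\in(0,1)$ and let $z$ be the $1-\alpha/2$ quantile of $N(0,1)$.

\begin{procedure}[Test of $\tau(W)=t$]\label{proc}
\leavevmode
\begin{enumerate}
\item Form the adjusted outcomes $Y_i-tW_i$ and their studentized difference in means, $T=(\hat\tau-t)/\hat V^{1/2}$. Set the statistic to zero when it is undefined.
\item Holding the adjusted outcomes fixed, recompute the statistic for every permutation of $W$.
\item Let $\hat p(t)$ be the fraction of permutations giving an absolute value of at least $|T|$. Reject if $\hat p(t)\le\alpha$.
\end{enumerate}
\end{procedure}

The following is our main result.

\begin{theorem}\label{thm:neyman}
Consider any sequence of markets satisfying Assumption~\ref{ass:shift}, with $I\to\infty$ and $S_1^2+S_0^2\ge\epsilon$ for a fixed $\epsilon>0$.
\begin{enumerate}
\item We have $\hat\tau-\tau(W)=F/I+O_p(1/I)$, where $F$ has mean zero and, for every $I$, variance
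\begin{equation}\label{eq:neyman}
\sigma^2\le I\Big\{\frac{S_1^2}p+\frac{S_0^2}q-(S_1-S_0)^2\Big\}.
\end{equation}
If $\sigma^2/I$ is bounded away from zero, then $d_W(F/\sigma,N(0,1))=O\{(\log I)^2/\sqrt I\}$.
\item Neyman's interval is valid:
\[
\liminf P\big\{|\hat\tau-\tau(W)|\le z\hat V^{1/2}\big\}\ge1-\alpha .
\]
\item Procedure~\ref{proc} satisfies $\limsup P\{\hat p(\tau(W))\le\alpha\}\le\alpha$. With $t=0$ it is thus asymptotically valid for Hypothesis~\ref{hyp:weak}. It is valid in finite samples for Hypothesis~\ref{hyp:sharp}.
\end{enumerate}
\end{theorem}

Because the sequence is arbitrary, the guarantees are uniform over preferences, capacities and numbers of sellers. For the purchase indicator, $S_a^2=\bar\mu_a(1-\bar\mu_a)$. The only regularity condition is then that one of the two purchase rates stays away from zero and one.

Neyman's variance is usually regarded as conservative. The next example shows that competition can use up all of its slack.

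\begin{example}[The bound is attained]\label{ex:sharp}
Take $p=1/2$ and $I/2$ separate single-item auctions with two bidders each. One bids $1$ under control and $3$ under treatment, and the other bids $2$ and $4$. Then $\sigma^2/I=3/4$, which is also the limit of $I\hat V$. The variance bound of \citet{AGL}, which is sharp without interference, equals $1/2$ on the same scale. The nominal $95\%$ interval based on it has limiting coverage $89\%$.
\end{example}

\begin{remark}[The estimand matters]
Theorem~\ref{thm:neyman} concerns $\tau(W)$ and not its expectation. The latter is subject to further variation through prices \citep{MKW}, which need not even be normal. Suppose $p=1/2$, only treated buyers want the good, and $I/2$ units are rationed by priority. Then $\hat\tau=\min\{1,I/(2I_1)\}$, and $\sqrt I(1-\hat\tau)$ converges to the positive part of a standard normal variable.
\end{remark}

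\begin{remark}[Market-wide effects]
Suppose $Y=A$ and all $\gamma_l=1$. The average effect of one buyer's treatment on total sales, $I^{-1}\sum_l\sum_i\Delta_lA_i(W)$, lies between $0$ and $\tau(W)$. The upper confidence limit therefore bounds this effect as well.
\end{remark}

\subsection{Studentization under arbitrary treatments}

A treatment may also redirect a buyer from some sellers to others. This happens when a discount applies only to pairs of treated buyers and treated sellers. Neyman's interval can then fail.

\begin{example}\label{ex:swap}
Take $I/2$ copies of a market with two buyers and two items. Under control, buyer $i$ wants only item $i$ and values it at $2$. Under treatment she wants only the other item and values it at $1$. The limiting variance of $\sqrt I\{\hat\tau-\tau(W)\}$ is $2q^2$, whereas $I\hat V\to q$. Neyman's interval undercovers whenever $p<1/2$.
\end{example}

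One correction works for all markets with single displacement. Define
\[
\hat V^+=\frac{s_1^2+q\hat Y_0}{I_1}+\frac{s_0^2+p\hat Y_1}{I_0}.
\]
Lemma~\ref{lem:tail} is not available here, so we smooth the estimand. Obtain $W'$ from $W$ by redrawing each coordinate independently with probability $\eta$, and put $\tau_\eta(W)=\E\{\tau(W')\mid W\}$. For small $\eta$, this averages the direct effect over markets that differ from the realized one in a small fraction of assignments. The interval itself does not depend on $\eta$.

\begin{theorem}\label{thm:general}
Consider any sequence of markets satisfying Assumption~\ref{ass:entry}, with $Y=A$, $I\to\infty$ and $\bar\mu_1+\bar\mu_0\ge\epsilon>0$. The treatment may change preferences arbitrarily. If $\eta\to0$ and $\eta I^{1/4}\to\infty$, then
\[
\liminf P\big\{|\hat\tau-\tau_\eta(W)|\le z(\hat V^+)^{1/2}\big\}\ge1-\alpha .
\]
\end{theorem}

In a balanced experiment with small and similar purchase rates, this interval is about $22\%$ wider than Neyman's.

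\subsection{Two-way studentization without local interference}\label{sec:twoway}

We now use the randomization on both sides. Let $W$ collect the assignments of all $n=I+J$ participants, indexed by $l$ and $m$. Pair $(i,j)$ has outcome $Y_{ij}(w)\in[0,1]$. Write $Y_{ij}^{ab}(w)$ for its outcome when buyer $i$ is set to $a$, seller $j$ is set to $b$, and everyone else stays at $w$. For fixed weights $c_{ab}$, the realized effect and its estimator are
\[
\tau_c(W)=\sum_{a,b}\frac{c_{ab}}{IJ}\sum_{i,j}Y_{ij}^{ab}(W),\qquad \hat\tau_c=\sum_{a,b}c_{ab}\hat Y_{ab},
\]
where $\hat Y_{ab}$ is the mean over the $I_aJ_b$ pairs assigned to $(a,b)$. Under local interference these contrasts include the average buyer spillover, seller spillover and total effects considered by \citet{LST}.

For a pair assigned to $(a,b)$, put $\hat e_{ij}=c_{ab}(Y_{ij}-\hat Y_{ab})/(I_aJ_b)$. The two-way clustered variance, in its nonnegative form, is
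\[
\hat V^{TW}=\sum_i\Big(\sum_j\hat e_{ij}\Big)^2+\sum_j\Big(\sum_i\hat e_{ij}\Big)^2 .
\]
\citet{Tian} prove that it is conservative under local interference and complete randomization. We measure the effect of participant $l$ on the pairs containing participant $m$ by
\[
\beta_{lm}(w)=\frac1n\sum_{a,b}\ \sum_{(i,j)\ni m}|\Delta_lY_{ij}^{ab}(w)| .
\]
Local interference says that all $\beta_{lm}$ vanish. We only restrict total influence and mutual influence.

\begin{assumption}[Limited feedback]\label{ass:feedback}
$\E(\max_l\sum_m\beta_{lm})^4=o(n)$ and $\sum_{l,m}\E[\beta_{lm}\beta_{ml}]=o(n)$.
\end{assumption}

\begin{theorem}\label{thm:twoway}
Let $n\to\infty$ with $I/J$ bounded away from zero and infinity. Suppose Assumption~\ref{ass:feedback} holds and $P(n\hat V^{TW}\ge\epsilon)\to1$ for some $\epsilon>0$. Then
\[
\liminf P\big\{|\hat\tau_c-\tau_c(W)|\le z(\hat V^{TW})^{1/2}\big\}\ge1-\alpha .
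\]
\end{theorem}

Appendix~\ref{app:pricing} verifies Assumption~\ref{ass:feedback} for the following two pricing rules.

\begin{example}[Each seller clears an inventory]\label{ex:auction}
Seller $j$ has $Q_j(w_j)$ units and sells them to the buyers with the highest bids $v_{ij}(w_i,w_j)$. The bids are distinct and otherwise arbitrary. The outcome $Y_{ij}$ indicates a sale.
\end{example}

\begin{example}[Logit clearing on both sides]\label{ex:logit}
In the spirit of \citet{CS}, trade is $\exp\{\phi_{ij}(w_i,w_j)-u_i-u_j\}$, where the $\phi_{ij}$ are uniformly bounded and otherwise arbitrary. Prices $u_l$ adjust so that every row and column has mean one. The outcome is trade, rescaled by a fixed constant to lie in $[0,1]$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Market clearing creates interference that is dense and depends on the assignment, but it is structured enough for standard randomization inference to survive. For shift treatments, the textbook interval covers the realized direct effect without a model of demand, a large-market limit or knowledge of who competes with whom.

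The results have limits. They assume Bernoulli assignment, and they do not identify the effect of treating everyone. Theorems~\ref{thm:finite}, \ref{thm:neyman} and~\ref{thm:general} do not cover outcomes that depend on the equilibrium price or on the identity of the seller. We also do not know whether the smoothing in Theorem~\ref{thm:general} can be removed for stable matchings.

\appendix

\section{Further Details}

\subsection{Details for Examples \ref{ex:assignment} and \ref{ex:stable}}\label{app:markets}

These comparative statics are classical, and we recall the arguments.

In the assignment market, treat each unit as a separate item and take optimal matchings before and after a buyer enters. Their symmetric difference consists of alternating paths and cycles. A component that avoids the entrant can be switched in both problems, so switching it does not change total value. We may therefore choose the two matchings to differ only along a path starting at the entrant. This path is empty if she is not served. Every other buyer on it was served before, and only its endpoint can lose service. This gives Assumption~\ref{ass:entry}.

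In the matching market, all stable matchings serve the same buyers, and the result of buyer-proposing deferred acceptance does not depend on the order of proposals \citep{RS}. Let the entrant propose last. From then on only one buyer is proposing at any time. The process stops when she fills a vacancy or exhausts her list. This gives Assumption~\ref{ass:entry}.

For Assumption~\ref{ass:shift}, move one buyer from her lower values to her higher values, or from her shorter list to her longer list. If she was already served, the same allocation remains optimal, or deferred acceptance runs identically. If she was not served, the served set was the one obtained in her absence, so the move acts as an entry. In both cases $A$ changes by $0$, $e_l$ or $e_l-e_i$.

\subsection{Details for Examples \ref{ex:sharp} and \ref{ex:swap}}

In both examples $Y=A$, and $F$ is given by \eqref{eq:F} below. It is a sum of independent, identically distributed terms, one for each two-buyer market.

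In Example~\ref{ex:sharp}, $Y_1^1=1-W_2$, $Y_2^1=1$, $Y_1^0=0$ and $Y_2^0=1-W_1$. Hence $\bar\mu_1=3/4$, $\bar\mu_0=1/4$ and $S_1^2=S_0^2=3/16$. With $x_i=2W_i-1$, one auction contributes $(x_2-x_1)/2-x_1x_2$ to $F$, which has variance $3/2$. For binary outcomes, the bound of \citet{AGL} subtracts $|\bar\mu_1-\bar\mu_0|(1-|\bar\mu_1-\bar\mu_0|)=1/4$ from Neyman's. Its limiting coverage is $2\Phi(1.96\sqrt{2/3})-1\approx0.89$.

In Example~\ref{ex:swap}, $Y_i^0=1$, $Y_1^1=W_2$ and $Y_2^1=W_1$. Hence $S_1^2=pq$ and $S_0^2=0$. One market contributes $2(W_1-p)(W_2-p)/p$ to $F$, which has variance $4q^2$.

\subsection{Details for Examples \ref{ex:auction} and \ref{ex:logit}}\label{app:pricing}

In Example~\ref{ex:auction}, $\beta_{lm}=0$ whenever $l$ is a seller. Let $N_j$ be the set of buyers $i$ with $\Delta_lY_{ij}^{ab}(W)\ne0$ for some $l,a,b$, and put $N=\max_j|N_j|$. For a buyer $i$ we have $\beta_{li}\le4n^{-1}\#\{j:i\in N_j\}$. It follows that $\sum_m\beta_{lm}\le8N$ and $\sum_{l,m}\beta_{lm}\beta_{ml}\le16N^2$.

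To bound $N$, fix $j$ and $b$ and sort the $2I$ bids $v_{ij}(a,b)$. Call the bids $v_{ij}(W_i,b)$ active. If $\Delta_lY_{ij}^{ab}\ne0$, the number of active bids above $v_{ij}(a,b)$ is within one of $Q_j(b)$. All such bids therefore lie in one run of consecutive terms containing at most three active bids. A given run of length $L$ contains bids of at least $L/2$ different buyers, whose assignments are independent. It thus contains at most three active bids with probability at most $Ce^{-L/C}$. A union bound over $j$, $b$ and the start of the run gives $\E N^4\le C(\log n)^4$.

In Example~\ref{ex:logit}, let $|\phi_{ij}|\le B$. Consider the map that takes seller prices, clears the rows, and then clears the columns. Measure price differences by their range, which ignores a common shift. By \citet{Birkhoff}, a matrix with entries in $[e^{-B},e^B]$ contracts Hilbert's projective metric by the factor $\tanh B$. Hence our map is a contraction, uniformly in $n$. Cleared buyer prices differ from each other by at most $2B$, so replacing one row of $\phi$ changes the map by at most $C/n$. Its fixed point then moves by at most $C/n$. After a common shift, so do the prices of all other buyers. The same argument applies to a seller. Thus every pair not containing $l$ changes by at most $C/n$, and $\beta_{lm}\le C/n$.

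\section{Proof of Main Results}

\subsection{Proof of Lemma \ref{lem:order} and Theorem \ref{thm:finite}}

Call treatment the \emph{strong} condition of buyer $l$ if $\gamma_l=1$, and call control her strong condition if $\gamma_l=-1$. Her other condition is \emph{weak}. Assumption~\ref{ass:shift} implies two rules.
\begin{itemize}
\item[(M1)] Strengthening a buyer never makes her lose service or makes anyone else gain it.
\item[(M2)] Strengthening a served buyer, or weakening an unserved buyer, leaves $A$ unchanged.
\end{itemize}
Both rules are preserved if we exchange strong with weak and served with unserved. We refer to this symmetry as duality.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
By duality, assume $a$ is the strong condition for all of $\cD$. Make all members of $\cD$ strong. If one of them is served, then by (M1) she is served when strong whatever the others in $\cD$ receive. If none is served, then by (M2) weakening any subset of them, one at a time, changes nothing. In that case $A_i^a=0$ for every $i\in\cD$ and every assignment in $\cD$.
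\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\textbf{Step 1: The expectation counts fixed points.} View $Z_i$ as a function of $w$, and let
\[
g_i(w)=\pi_a\exp\{\lambda(1/\pi_a-1)Z_i(w)-\Lambda_a(\lambda Z_i(w))\}.
\]
This is the probability of condition $a$ under an exponentially tilted coin, and it is increasing in $\lambda Z_i(w)$. Take independent uniform variables $U_i$. Define a random map $\Psi$ of $\{0,1\}^I$ to itself by setting $\Psi_i(w)=a$ if and only if $U_i\le g_i(w)$. For each $w$, the probability that $\Psi(w)=w$ equals $P(W=w)$ times the exponential in \eqref{eq:exp} evaluated at $w$. The left side of \eqref{eq:exp} is therefore the expected number of fixed points of $\Psi$. We show that there is never more than one.

Fix the $U_i$. Then $\Psi_i(w)=h_i(A_i^a(w))$ for some $h_i:\{0,1\}\to\{0,1\}$. Suppose $w\ne w'$ are fixed points, and let $\cD=\{i:w_i\ne w_i'\}$. For every $i\in\cD$, the function $h_i$ is nonconstant and
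\begin{equation}\label{eq:differ}
A_i^a(w)\ne A_i^a(w').
\end{equation}
If all members of $\cD$ share a sign, this contradicts Lemma~\ref{lem:order}.

\textbf{Step 2: Mixed signs.} Suppose $\cD$ contains both signs. Then every $Z_i$ is nondecreasing in $A_i^a$, so all nonconstant $h_i$ are the same function. By duality we may assume that, at a fixed point and for $i\in\cD$,
\[
w_i=a\quad\text{if and only if}\quad A_i^a(w)=1 .
\]
Consider a member of $\cD$ who is weak in $w$. If $a$ is her strong condition, she would be unserved when strong. If $a$ is her weak condition, she is served. Strengthen these members one at a time. Those of the first kind remain unserved, by (M1), and those of the second kind are already served. By (M2), $A$ never changes. The same reasoning applies to $w'$ and ends at the same assignment. Hence $A(w)=A(w')$.

Now take $i\in\cD$ for whom $a$ is strong. If $w_i=a$, then $A_i^a(w)=A_i(w)$ by definition. If $w_i\ne a$, then $A_i^a(w)=0$, and $A_i(w)=0$ by (M1). The same holds at $w'$. Thus $A_i^a(w)=A_i(w)=A_i(w')=A_i^a(w')$, contradicting \eqref{eq:differ}. This proves \eqref{eq:exp}.

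\textbf{Step 3: Consequences.} The left side of \eqref{eq:exp} is smooth in $\lambda$ and attains its maximum at $\lambda=0$. Its second derivative there is nonpositive, which is \eqref{eq:armvar}.

For \eqref{eq:hoeffding}, put $\tilde F_a=\sum_i\xi_i^a(Y_i^a-\frac12)$, so that $I\{\tilde\tau-\tau(W)\}=\tilde F_1-\tilde F_0$. Hoeffding's lemma gives $\Lambda_a(t)\le t^2/(8\pi_a^2)$. By \eqref{eq:exp}, $\E e^{\lambda\tilde F_a}\le\exp\{I\lambda^2/(32\pi_a^2)\}$. H\"older's inequality yields
\[
\E e^{\lambda(\tilde F_1-\tilde F_0)}\le\big(\E e^{\lambda\tilde F_1/q}\big)^q\big(\E e^{-\lambda\tilde F_0/p}\big)^p\le\exp\{I\lambda^2/(32p^2q^2)\},
\]
and Chernoff's bound completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

Let $\E_l$ denote expectation over $W_l$ alone. We use the standard identities $D_lG=\E_l[x_lG]$ and $G=\E_lG+x_lD_lG$. They imply
\begin{equation}\label{eq:ibp}
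\E[x_lgG]=\E[gD_lG]\quad\text{whenever $g$ does not depend on $w_l$.}
\end{equation}
The products $x_H=\prod_{l\in H}x_l$ form an orthonormal basis. If $G=\sum_H\hat G_Hx_H$, then $D_lG=\sum_{H\ni l}\hat G_Hx_{H\setminus\{l\}}$. This gives the Poincar\'e inequality $\Var G\le\sum_H|H|\hat G_H^2=\sum_l\E(D_lG)^2$.

\medskip\noindent\textbf{Step 1: Integration by parts.} We have $D_lF=f_l+\sum_{m\ne l}x_mD_lf_m$, so $|\Delta_lF|\le Ck$. Put $\Gamma=\sum_lf_lD_lF$. By \eqref{eq:ibp}, $\E F=0$ and $\E\Gamma=\sigma^2$.

For $l\ne m$, expand in the $m$th coordinate to get $x_mf_l=D_mf_l+x_mh_{lm}$. Here $h_{lm}=D_m(x_mf_l)$ is bounded by $C$ and does not depend on $w_m$. Therefore
\[
\Gamma=Q+R+\sum_mx_mg_m,
\]
where
\[
Q=\sum_lf_l^2,\qquad R=\sum_{l\ne m}D_lf_m\,D_mf_l,\qquad g_m=\sum_{l\ne m}h_{lm}D_lf_m .
\]
The function $g_m$ does not depend on $w_m$, and $\sum_m|g_m|\le Cnk$. Taking expectations proves \eqref{eq:var}.

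Let $\varphi$ have a bounded, Lipschitz derivative. By \eqref{eq:ibp} and Taylor's theorem,
\[
\big|\E[F\varphi(F)]-\E[\Gamma\varphi'(F)]\big|\le C\|\varphi''\|_\infty\sum_l\E(\Delta_lF)^2\le C\|\varphi''\|_\infty nK^2 .
\]
A second use of \eqref{eq:ibp} gives
\[
\Big|\sum_m\E[x_mg_m\varphi'(F)]\Big|=\Big|\sum_m\E[g_mD_m\varphi'(F)]\Big|\le C\|\varphi''\|_\infty nK^2 .
\]
Combining these bounds,
\begin{equation}\label{eq:stein}
\big|\E[F\varphi(F)]-\sigma^2\E\varphi'(F)\big|\le\|\varphi'\|_\infty\big(\sqrt{\Var Q}+\sqrt{\Var R}\big)+C\|\varphi''\|_\infty nK^2 .
\end{equation}
Since $|\Delta_lQ|\le2k$, the Poincar\'e inequality gives $\Var Q\le CnK^2$.

\medskip\noindent\textbf{Step 2: Concentration of $R$.} The differences of $R$ involve second differences of $f$, which we do not control. We remove them by another integration by parts.

Fix $r$, and let a bar denote the unweighted average over the two values of $w_r$. The product rule $\Delta_r(GG')=(\Delta_rG)\overline{G'}+\overline G\,\Delta_rG'$ and symmetry in $(l,m)$ give
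\[
D_rR=2\sum_{l,m}(D_mD_rf_l)\,\overline{D_lf_m}=\sum_mD_mv_{rm},\qquad v_{rm}=2\sum_l(D_rf_l)\,\overline{D_lf_m}.
\]
The second equality holds because $\overline{D_lf_m}$ does not depend on $w_m$. Put $V_r=\sum_m|v_{rm}|$. Then $V_r\le2k\bar k$, so $\E V_r^2\le CK^4$.

Expand $R=\sum_H\hat R_Hx_H$, and define $\psi_r$ and $\Theta_r\ge0$ by
\[
\psi_r=\sum_{H\ni r}\frac{\hat R_H}{|H|}x_{H\setminus\{r\}},\qquad \Theta_r^2=\psi_r^2+\sum_m(D_m\psi_r)^2 .
\]
Orthonormality gives the two identities
\[
\sum_r\E[\psi_rD_rR]=\Var R,\qquad \sum_r\E\Theta_r^2=\sum_{H\ne\emptyset}\hat R_H^2\,\frac{|H|\{1+(|H|-1)\}}{|H|^2}=\Var R .
\]
Moreover, $\E[\psi_rD_mv_{rm}]=\E[(\E_m\psi_r)x_mv_{rm}]$, and $|\E_m\psi_r|=|\psi_r-x_mD_m\psi_r|\le C\Theta_r$ for every $m$. By Cauchy--Schwarz,
\[
\Var R\le C\sum_r\E[\Theta_rV_r]\le C(\Var R)^{1/2}(nK^4)^{1/2}.
\]
Hence $\Var R\le CnK^4$.

\medskip\noindent\textbf{Step 3: Stein's bound.} For an integrable variable $X$, the distance $d_W(X,N(0,1))$ is at most the supremum of $|\E[X\chi(X)-\chi'(X)]|$ over functions with $\|\chi'\|_\infty\le1$ and $\|\chi''\|_\infty\le2$ \citep[Lemma 2.4]{CGS}. Apply \eqref{eq:stein} to $\varphi(t)=\chi(t/\sigma)$ and divide by $\sigma$. This proves \eqref{eq:be}. \qed

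\subsection{Proof of Lemma \ref{lem:tail}}

Fix $l$, and let $w$ denote the assignment of the other buyers. Let $d(w)$ be the buyer, if there is one, who loses service when $l$ is strengthened. Write $w^H$ for $w$ with the coordinates in $H$ switched. Define
\[
M^+(w)=\{i\text{ weak in }w:d(w^{\{i\}})=i\},\qquad M^-(w)=\{i\text{ strong in }w:d(w^{\{i\}})=i\}.
\]
Then $\sum_{i\ne l}|\Delta_lA_i^a|\le1+|M^+|+|M^-|$. By duality it suffices to bound $|M^+|$.

We claim that $d(w^H)\in H$ for every nonempty $H\subseteq M^+(w)$. When $l$ is strong, each $i\in H$ is unserved at $w^{\{i\}}$, and hence at $w^H$ by (M1). Suppose all of $H$ were also unserved at $w^H$ when $l$ is weak. By (M2), weakening all members but one, say $i$, would change nothing. Then $i$ would be unserved at $w^{\{i\}}$ with $l$ weak, contradicting $d(w^{\{i\}})=i$. So some member of $H$ is served when $l$ is weak and unserved when $l$ is strong. This proves the claim.

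Fix $r\ge1$. On pairs $(w,H)$ with $H\subseteq M^+(w)$ and $|H|=r$, the map $(w,H)\mapsto w^H$ is injective. Indeed, by the claim we recover $(w,H)$ from $w^H$ by switching the displaced buyer $r$ times in succession. With $\omega=\max(p/q,q/p)$, the probability of $w$ is at most $\omega^r$ times that of $w^H$. Therefore
\[
\E\binom{|M^+|}r\le\omega^r,\qquad\text{and so}\qquad \E\Big(1+\frac1{2\omega}\Big)^{|M^+|}\le\sum_{r\ge0}2^{-r}=2 .
\]
Thus $|M^+|$ and $|M^-|$ have exponential tails, uniformly in $l$. A union bound over $l$ proves the lemma. \qed

\subsection{Proof of Theorems \ref{thm:neyman} and \ref{thm:general}}

We first record two elementary lemmas. Define
\begin{equation}\label{eq:F}
F_a=\sum_i\xi_i^a(Y_i^a-\bar\mu_a),\qquad F=F_1-F_0,
\end{equation}
and
\[
G_a=\frac1{\pi_a}\sum_{i:W_i=a}(Y_i-\bar\mu_a)=I\{\mu_a(W)-\bar\mu_a\}+F_a .
\]
Since $\xi_i^1=\sqrt{q/p}\,x_i$ and $\xi_i^0=-\sqrt{p/q}\,x_i$, each of $F_1$, $F_0$ and $F$ has the form in Theorem~\ref{thm:clt}, up to a constant factor.

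\begin{lemma}\label{lem:linear}
Suppose that changing one assignment changes at most three outcomes. Then $|\Delta_lG_a|\le C$, $\hat Y_a=\bar\mu_a+G_a/I+O_p(1/I)$ and $s_a^2=S_a^2+o_p(1)$.
\end{lemma}

\begin{proof}
The first claim is immediate. As $\E G_a=0$, the Poincar\'e inequality gives $G_a=O_p(\sqrt I)$. The second claim follows from $\hat Y_a-\bar\mu_a=\pi_aG_a/I_a$ and $I_a=\pi_aI+O_p(\sqrt I)$. Similarly, $\sum_{i:W_i=a}(Y_i-\bar\mu_a)^2$ has mean $\pi_aIS_a^2$ and variance at most $CI$, which gives the third.
\end{proof}

\begin{lemma}\label{lem:close}
Let $F$ be as in Theorem~\ref{thm:clt}, up to a fixed factor, with $K=o(n^{1/4})$. Suppose $\delta_n=F/n+o_p(n^{-1/2})$ and $n\hat V_n=v_n+o_p(1)$. Suppose the constants $v_n$ are bounded away from zero and infinity, and $\sigma^2/n\le v_n+o(1)$. Then, for every $u>0$,
\[
\limsup P\big(|\delta_n|>u\hat V_n^{1/2}\big)\le2\{1-\Phi(u)\}.
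\]
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which $\sigma^2/n\to s^2$ and $v_n\to v$, with $v>0$ and $s^2\le v$. If $s=0$, Chebyshev's inequality shows that the probability tends to zero. If $s>0$, then \eqref{eq:be} gives $\delta_n/\hat V_n^{1/2}\Rightarrow N(0,s^2/v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neyman}]
Lemma~\ref{lem:linear} gives $\hat\tau-\tau(W)=F/I+O_p(1/I)$ and $I\hat V=S_1^2/p+S_0^2/q+o_p(1)$. By \eqref{eq:armvar} and the triangle inequality,
\[
\sigma\le\sqrt I\big(\sqrt{q/p}\,S_1+\sqrt{p/q}\,S_0\big).
\]
Squaring gives \eqref{eq:neyman}. Since $|\Delta_lY_i^a|\le|\Delta_lA_i^a|$, Lemma~\ref{lem:tail} gives $K\le C\log I$. The rest of part 1 follows from Theorem~\ref{thm:clt}, and part 2 from Lemma~\ref{lem:close}.

For part 3, take $t=\tau(W)\in[-1,1]$. The adjusted outcomes are bounded, and their sample variance is at least $\min(p,q)\epsilon-o_p(1)$. For bounded populations whose variance and arm fractions stay away from zero, the permutation law of the studentized difference in means converges to $N(0,1)$ \citep{LiDing}. Hence $\hat p(\tau(W))=2\{1-\Phi(|T|)\}+o_p(1)$. Lemma~\ref{lem:close}, with $u$ increasing to $z$, gives the asymptotic claim. Under Hypothesis~\ref{hyp:sharp} the outcomes are fixed and $W$ is uniform given $I_1$, so $\hat p(0)$ is an exact permutation $p$-value.
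\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $B_{li}(w)$ indicate that $i$ is served when $l$ is absent but is not served at $w$. By Assumption~\ref{ass:entry}, $\Delta_lA_i=-\Delta_lB_{li}$ for $i\ne l$, and $\sum_{i\ne l}B_{li}\le A_l$. In particular, $\sum_{i\ne l}|\Delta_lA_i|\le2$, so Lemma~\ref{lem:linear} applies.

\textbf{Step 1: Variance.} Fix the assignments of everyone except $i$ and $l$, and list arguments in the order $(w_i,w_l)$. Then
\[
\Delta_lA_i^1\,\Delta_iA_l^1=\{B_{li}(1,0)-B_{li}(1,1)\}\{B_{il}(0,1)-B_{il}(1,1)\}.
\]
If $B_{li}=1$, then $l$ is served and $i$ is not. Hence $B_{li}(1,1)B_{il}(1,1)=0$, and the display is at most $B_{li}(1,0)$. It follows that
\[
\sum_{i\ne l}\E[D_lA_i^1\,D_iA_l^1]\le\sum_{i\ne l}\E[W_i(1-W_l)B_{li}]\le\sum_l\E[(1-W_l)A_l]=Iq\bar\mu_0 .
\]
By \eqref{eq:var}, $\E F_1^2\le I(q/p)(S_1^2+q\bar\mu_0)$. Exchanging the arms gives $\E F_0^2\le I(p/q)(S_0^2+p\bar\mu_1)$. Since $F^2\le F_1^2/q+F_0^2/p$,
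\[
\frac{\E F^2}I\le v_I:=\frac{S_1^2+q\bar\mu_0}p+\frac{S_0^2+p\bar\mu_1}q .
\]
The constants $v_I$ are bounded away from zero and infinity, and $I\hat V^+=v_I+o_p(1)$.

\textbf{Step 2: Smoothing.} Let $\cT G(w)=\E\{G(W')\mid W=w\}$. This operator multiplies $x_H$ by $(1-\eta)^{|H|}$. With $G=G_1-G_0$, we have $\cT G=I\{\tau_\eta(W)-\bar\mu_1+\bar\mu_0\}+\cT F$. Lemma~\ref{lem:linear} then gives
\[
I\{\hat\tau-\tau_\eta(W)\}=\cT F+(G-\cT G)+O_p(1).
\]
The middle term is $o_p(\sqrt I)$, because
\[
\E(G-\cT G)^2\le\eta\sum_H|H|\hat G_H^2=\eta\sum_l\E(D_lG)^2\le C\eta I .
\]

Writing $F=\sum_ix_if_i$, we have $\cT F=(1-\eta)\sum_ix_i\cT f_i$ and $\E(\cT F)^2\le\E F^2$. The function $\cT f_i$ does not depend on $w_i$. Given $W$, the event $W_i'=a$ has probability at least $\eta\pi_a$ and is independent of the other coordinates of $W'$. Therefore
\[
\sum_{i\ne l}|\Delta_l\cT A_i^a|\le\sum_{i\ne l}\cT|\Delta_lA_i^a|\le\frac1{\eta\pi_a}\cT\Big(\sum_{i\ne l}|\Delta_lA_i|\Big)\le\frac2{\eta\pi_a}.
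\]
So $\cT F$ satisfies Theorem~\ref{thm:clt} with $K\le C/\eta=o(I^{1/4})$. Lemma~\ref{lem:close} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twoway}}

For each participant $l$, write $\pi_{l,a}=P(W_l=a)$ and $\xi_l^a=\one\{W_l=a\}/\pi_{l,a}-1$. Let $\mu_{ab}(w)$ be the average of $Y_{ij}^{ab}(w)$ over pairs, $\bar\mu_{ab}$ its expectation, and $Z_{ij}^{ab}=Y_{ij}^{ab}-\bar\mu_{ab}$. Let $K_0$ be the $L^4$ norm of $1+\max_l\sum_m\beta_{lm}$, so that $K_0=o(n^{1/4})$.

\medskip\noindent\textbf{Step 1: Linearization.} Put
\[
G_{ab}=\frac1{IJ}\sum_{i,j}(1+\xi_i^a)(1+\xi_j^b)Z_{ij}^{ab}.
\]
It has mean zero, and $|\Delta_lG_{ab}|\le C(1+\sum_m\beta_{lm})/n$. By the Poincar\'e inequality, $G_{ab}=O_p(K_0/\sqrt n)$. Hence
\[
\hat Y_{ab}-\bar\mu_{ab}=G_{ab}\{1+O_p(n^{-1/2})\}=G_{ab}+o_p(n^{-1/2}).
\]
For buyers $i$ and sellers $j$, define
\[
g_i^a=\frac n{IJ}\sum_bc_{ab}\sum_j(1+\xi_j^b)Z_{ij}^{ab},\qquad g_j^b=\frac n{IJ}\sum_ac_{ab}\sum_iZ_{ij}^{ab}.
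\]
The identity $(1+\xi_i^a)(1+\xi_j^b)-1=\xi_i^a(1+\xi_j^b)+\xi_j^b$ gives $\hat\tau_c-\tau_c(W)=F/n+o_p(n^{-1/2})$, where
\[
F=\sum_l\sum_a\xi_l^ag_l^a=\sum_lx_lf_l,\qquad f_l=\sqrt{q_l/p_l}\,g_l^1-\sqrt{p_l/q_l}\,g_l^0 .
\]
Each $g_m^a$ is bounded and does not depend on $w_m$, and $|\Delta_lg_m^a|\le C(\beta_{lm}+1/n)$. Thus Theorem~\ref{thm:clt} applies with $K\le CK_0$.

\medskip\noindent\textbf{Step 2: Variance.} The second sum in \eqref{eq:var} is at most
\[
C\sum_{l,m}\E[(\beta_{lm}+1/n)(\beta_{ml}+1/n)]=o(n).
\]
By Cauchy--Schwarz, $f_l^2\le\sum_a(g_l^a)^2/\pi_{l,a}$. Hence
\[
\sigma^2/n\le v_n+o(1),\qquad v_n=\frac1n\sum_l\sum_a\frac{\E(g_l^a)^2}{\pi_{l,a}}\le C .
\]

\medskip\noindent\textbf{Step 3: The variance estimator.} Define $\tilde g_j^b$ as $g_j^b$ with the factor $1+\xi_i^a$ inserted in the sum over $i$. In the residuals, replace $\hat Y_{ab}$ by $\bar\mu_{ab}$ and the arm sizes by their expectations. Uniformly over buyers with $W_i=a$ and sellers with $W_j=b$, this gives
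\[
n\sum_j\hat e_{ij}=g_i^a/\pi_{i,a}+o_p(1),\qquad n\sum_i\hat e_{ij}=\tilde g_j^b/\pi_{j,b}+o_p(1).
\]
Apply \eqref{eq:var} to $\sum_i\xi_i^aZ_{ij}^{ab}$, and bound each cross product by the average of the two squares. We obtain
\[
\sum_j\E(\tilde g_j^b-g_j^b)^2\le\frac C{n^2}\sum_j\Big(I+\sum_{a,i,l}\E|\Delta_lY_{ij}^{ab}|\Big)\le CK_0=o(n).
\]
All these quantities are bounded, so
\[
n\hat V^{TW}=\frac1n\sum_l\sum_a\one\{W_l=a\}\Big(\frac{g_l^a}{\pi_{l,a}}\Big)^2+o_p(1).
\]
The first term on the right has mean $v_n$. By the Poincar\'e inequality its variance is at most $CK_0^2/n$. Thus $n\hat V^{TW}=v_n+o_p(1)$, and the hypothesis of the theorem gives $\liminf v_n\ge\epsilon$. Lemma~\ref{lem:close} completes the proof. \qed

\end{document}
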